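# A short proof of the Theta conjecture at $q=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** D'Adderio, Interdonato, Iraci and Pagaria proved that $\Theta_{e_k}\Theta_{e_l}\nabla e_m$ at $q=1$ enumerates labelled Dyck paths with $k$ decorated rises and $l$ decorated contractible valleys. We give a direct proof: the generating series of both sides equal one explicit quotient. From Macdonald theory we use only the Cauchy identity and the value of $\widetilde H_\mu$ at $q=1$. The touching refinement and a compositional refinement follow at once.

## 1. Introduction

### The theorem

Let $\Lambda$ be the ring of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb Q(q,t)$. Square brackets denote plethystic substitution, $M=(1-q)(1-t)$, and $\widetilde H_\mu$ are the modified Macdonald polynomials. Write $\mathsf a,\mathsf l,\mathsf a',\mathsf l'$ for the arm, leg, coarm and coleg of a cell. The operators $\nabla$ and $\Pi$ act diagonally on the $\widetilde H_\mu$, with eigenvalues
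$$
\prod_{c\in\mu}q^{\mathsf a'}t^{\mathsf l'}
\qquad\text{and}\qquad
\Pi_\mu=\prod_{c\in\mu,\ c\ne(1,1)}\bigl(1-q^{\mathsf a'}t^{\mathsf l'}\bigr).
$$
The Theta operators are defined by $\Theta_{e_k}f=\Pi\bigl(e_k[X/M]\,\Pi^{-1}f\bigr)$ when $f$ has no constant term, and by $\Theta_{e_k}1=\delta_{k,0}$.

We encode a labelled Dyck path of size $n$ by its rows. Row $i$ has a *level* $a_i$ (the $i$th letter of the area word) and a *label* $w_i\in\mathbb Z_{>0}$. The levels satisfy $a_1=0$ and $0\le a_i\le a_{i-1}+1$. A row $i\ge2$ is one of two kinds:

- It is a *rise* if $a_i=a_{i-1}+1$. In this case we require $w_i>w_{i-1}$.
- Otherwise it is a *valley*. A valley is *contractible* if $a_i<a_{i-1}$, or if $a_i=a_{i-1}$ and $w_i>w_{i-1}$.

Let $\mathrm{LD}(n)^{*k,\bullet l}$ be the set of such paths in which $k$ rises and $l$ contractible valleys are decorated. Put $x^\pi=\prod_i x_{w_i}$. Let $\operatorname{area}(\pi)$ be the sum of the levels of the rows that are not decorated rises.

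**Theorem 1** (conjectured in [DIV, Conjecture 9.1], proved in [DIIP, Theorem 6.1]). *For $m\ge1$ and $k,l\ge0$,*
$$
\Theta_{e_k}\Theta_{e_l}\nabla e_m\Big|_{q=1}
=\sum_{\pi\in \mathrm{LD}(m+k+l)^{*k,\bullet l}}t^{\operatorname{area}(\pi)}x^\pi .
$$

### Previous work

I know of two proofs of Theorem 1.

The first is due to D'Adderio, Interdonato, Iraci and Pagaria [DIIP]. They realize the Neguț operators in the Dyck path algebra of Carlsson and Mellit [CM], extend the Theta operators to an endomorphism of that algebra, and derive commutation relations between the two families. A recursive bijection then settles the case $m=1$. The general case, with its touching refinement, follows from an induction based on a multiple-sum identity of D'Adderio and Romero [DR].

The second is due to Bai, Gu, Lin, Qiu and Zhang [BGLQZ]. They prove the stronger two-parameter conjecture of Interdonato and Iraci [II]. Their proof also uses the endomorphism of [DIIP].

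Several related results are known at $q=1$, or equivalently at $t=1$. Garsia and Haiman [GH] treated $\nabla e_m$, and Romero [R] treated the Delta conjecture. Iraci and Romero [IR] found elementary-basis expansions for Delta and Theta operators. Haglund and Tewari [HT] showed that the operators $\Theta_{p_k}$ specialize to explicit derivations.

### What is new

We compute both sides of Theorem 1 in closed form. Put
$$
(y;t)_n=\prod_{i=0}^{n-1}(1-yt^i),\qquad \hat h_n=h_n\!\left[\frac X{1-t}\right].
$$
Let $\kappa$ be the linear map defined term by term on power series in a variable $s$ by
$$
\kappa(s^n)=(-1)^n(t;t)_n\,\hat h_n .
$$
Finally, set
$$
G(s)=\frac{(-zs;t)_\infty}{(us;t)_\infty(vs;t)_\infty},\qquad
G_0(s)=\frac{(-tzs;t)_\infty}{(us;t)_\infty(vs;t)_\infty}.
$$

**Theorem 2.** *Multiply either side of Theorem 1 by $z^mu^kv^l$, sum over $m\ge1$ and $k,l\ge0$, and add $1$. In both cases the result is*
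$$
\frac{\kappa(G_0)}{\kappa(G)}=1+ze_1+z^2e_1^2+z(u+v+tz)e_2+\cdots .
$$

Theorem 1 follows by comparing coefficients. Section 3 treats the operator side and Section 4 the path side. The proof uses no Dyck path algebra, no Neguț operators, no recursive bijection and no earlier identity for Theta operators.

The new contributions are Theorem 2 and this proof. Two ingredients are known in other forms, and both are proved here in full. The limit (3) appears in [IR, §4] and [HT, Lemma 3.2]. Proposition 4 is an exponentiated form of the derivation theorem of [HT], which we obtain directly from the Cauchy identity.

An appendix, independent of the rest, gives a short derivation of the formula of [DIIP] for the Neguț operators. We do not reprove the endomorphism of [DIIP], its commutation relations for general $q$, or the two-parameter theorem of [BGLQZ].

## 2. Conventions and two classical facts

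Series are completed with respect to the degree in $X$. Operators act on $X$ only. In particular, they treat $z,u,v$ and a second alphabet $Y$ as scalars. Infinite products are read as power series in $s$ through Euler's expansions
$$
(-zs;t)_\infty=\sum_{n\ge0}\frac{t^{\binom n2}z^ns^n}{(t;t)_n},\qquad
\frac1{(us;t)_\infty}=\sum_{n\ge0}\frac{u^ns^n}{(t;t)_n}.
$$

The $\hat h_n$ with $n\ge1$ freely generate the ring of symmetric functions over $\mathbb Q(t)$. Put
$$
E(s)=\sum_{n\ge0}e_ns^n=\prod_i(1+sx_i),\qquad
J(s)=\sum_{n\ge0}(-s)^n\hat h_n=\prod_i\frac1{(-sx_i;t)_\infty}.
$$
The product formulas give
$$
J(ts)=E(s)J(s).\tag{1}
$$

Call a scalar, a symmetric function or a series *regular* if its coefficients in the Schur basis have no pole at $q=1$. A bar denotes the value at $q=1$. We use two standard facts.

**(M1) The Cauchy identity** ([Mac, Chapter VI] and [GH]; see [DR, §1.4] for this notation):
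$$
e_n\!\left[\frac{XY}M\right]=\sum_{\mu\vdash n}\frac{\widetilde H_\mu[X]\,\widetilde H_\mu[Y]}{W_\mu},
\qquad
W_\mu=\prod_{c\in\mu}(q^{\mathsf a}-t^{\mathsf l+1})(t^{\mathsf l}-q^{\mathsf a+1}).
$$

**(M2) The value at $q=1$** ([Mac, Chapter VI, §8]; this is [BGHT, (2.4)] with $q$ and $t$ exchanged). The function $\widetilde H_\mu$ is regular. If $\mu$ has columns of heights $\lambda_1,\dots,\lambda_r$, its value at $q=1$ is
$$
\overline H_\mu=\prod_{j=1}^r(t;t)_{\lambda_j}\hat h_{\lambda_j}.
$$

The $\overline H_\mu$ form a basis, so the transition matrix from the $\widetilde H_\mu$ to the Schur functions remains invertible at $q=1$. Hence a symmetric function is regular if and only if its coefficients in the basis $\widetilde H_\mu$ are regular.

## 3. The operator side

For an alphabet $Y$, put $P_Y(s)=\sum_{n\ge0}\hat h_n[Y]s^n$. Then $P_u=1/(us;t)_\infty$ and $P_{Y+u}=P_YP_u$. Define
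$$
L[Y]=(1-q)\,\Pi\sum_{n\ge1}e_n\!\left[\frac{XY}M\right]
=\sum_{\mu\ne\varnothing}c_\mu\,\widetilde H_\mu[X]\,\widetilde H_\mu[Y],
\qquad c_\mu=\frac{(1-q)\Pi_\mu}{W_\mu},\tag{2}
$$
where the second equality is (M1).

**Lemma 3.** *Each $c_\mu$ is regular with $\bar c_\mu\ne0$, and $\overline L[Y]=-\log\kappa(P_Y)$.*

*Proof.* Let $\mu$ have columns of heights $\lambda_1,\dots,\lambda_r$, of which $r_i$ have height $i$.

We first collect the factors that vanish at $q=1$. In $\Pi_\mu$ they come from the first row, and their product is $(q;q)_{r-1}$. In $W_\mu$ they are the factors $t^{\mathsf l}-q^{\mathsf a+1}$ with $\mathsf l=0$. The last cells of the columns of height $i$ have arms $0,\dots,r_i-1$, so these factors have product $\prod_i(q;q)_{r_i}$. Since $\sum_i r_i=r$,
$$
\frac{(1-q)(q;q)_{r-1}}{\prod_i(q;q)_{r_i}}\bigg|_{q=1}=\frac{(r-1)!}{\prod_ir_i!}.
$$

At $q=1$, the remaining factors from a column of height $n$ contribute $(t;t)_{n-1}$ to $\Pi_\mu$ and $(-1)^{n-1}(t;t)_n(t;t)_{n-1}$ to $W_\mu$. Therefore
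$$
\bar c_\mu=\frac1r\cdot\frac{r!}{\prod_ir_i!}\,\prod_{j=1}^r\frac{(-1)^{\lambda_j-1}}{(t;t)_{\lambda_j}}.\tag{3}
$$
By (M2) and the multinomial theorem, the partitions with $r$ columns contribute
$$
\frac1r\Bigl(\sum_{n\ge1}(-1)^{n-1}(t;t)_n\,\hat h_n[X]\,\hat h_n[Y]\Bigr)^r=\frac1r\bigl(1-\kappa(P_Y)\bigr)^r
$$
to $\overline L[Y]$. Summing over $r\ge1$ gives the claim. ∎

The elements $\kappa(s^n)$ with $n\ge1$ are free generators. So we may define a $\mathbb Q(t)$-algebra homomorphism $\theta_u$ by
$$
\theta_u\,\kappa(s^n)=\frac{\kappa(s^nP_u)}{\kappa(P_u)}.
$$
This formula also holds for $n=0$. The map $\theta_u$ does not lower the degree in $X$, so it extends to series. By linearity,
$$
\theta_u\,\kappa(Q)=\frac{\kappa(QP_u)}{\kappa(P_u)}\qquad\text{for every power series }Q(s).\tag{4}
$$

Write $\Theta(u)=\sum_{k\ge0}u^k\Theta_{e_k}$.

**Proposition 4.** *If $f$ is regular, then $\Theta(u)f$ is regular and $\overline{\Theta(u)f}=\theta_u\bar f$.*

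*Proof.* It suffices to take $f=\widetilde H_\mu$, and the case $\mu=\varnothing$ is trivial. The addition formula for the $e_n$ gives
$$
\sum_{k\ge0}u^ke_k\!\left[\frac XM\right]\cdot\sum_{n\ge1}e_n\!\left[\frac{XY}M\right]
=\sum_{n\ge1}e_n\!\left[\frac{X(Y+u)}M\right]-\sum_{n\ge1}e_n\!\left[\frac{Xu}M\right].
$$
Apply $(1-q)\Pi$. By (2) and the definition of $\Theta(u)$,
$$
\sum_{\mu\ne\varnothing}c_\mu\,\bigl(\Theta(u)\widetilde H_\mu\bigr)[X]\;\widetilde H_\mu[Y]=L[Y+u]-L[u].\tag{5}
$$
The right side is regular, and hence so is its coefficient of $\widetilde H_\mu[Y]$. Since $\bar c_\mu\ne0$, the series $\Theta(u)\widetilde H_\mu$ is regular.

By Lemma 3 and (4), the right side of (5) at $q=1$ is
$$
-\log\frac{\kappa(P_YP_u)}{\kappa(P_u)}
=\theta_u\bigl(-\log\kappa(P_Y)\bigr)
=\sum_{\mu\ne\varnothing}\bar c_\mu\,\bigl(\theta_u\overline H_\mu\bigr)[X]\;\overline H_\mu[Y].
$$
Comparing coefficients of $\overline H_\mu[Y]$ finishes the proof. ∎

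*Proof of Theorem 2 for the operator side.* At $q=1$, the eigenvalue of $\nabla$ on $\widetilde H_\mu$ is $\prod_jt^{\binom{\lambda_j}2}$. So, by (M2), $\nabla$ preserves regularity and specializes to the algebra homomorphism $\overline\nabla\colon\hat h_n\mapsto t^{\binom n2}\hat h_n$. Euler's expansion gives $\overline\nabla J(z)=\kappa\bigl((-zs;t)_\infty\bigr)$. Hence, by (1),
$$
\overline\nabla E(z)=\frac{\kappa\bigl((-tzs;t)_\infty\bigr)}{\kappa\bigl((-zs;t)_\infty\bigr)}.
$$
By (4), applying $\theta_v$ to such a quotient multiplies both arguments of $\kappa$ by $P_v$, because the two denominators $\kappa(P_v)$ cancel. The same holds for $\theta_u$. Proposition 4 now gives
$$
\Theta(u)\Theta(v)\nabla E(z)\Big|_{q=1}=\theta_u\theta_v\overline\nabla E(z)=\frac{\kappa(G_0)}{\kappa(G)}.\qquad∎
$$

## 4. The path side

Give a row of level $a$ the weight $zt^a$ if it is undecorated, $vt^a$ if it is a decorated valley, and $u$ if it is a decorated rise. Let $\mathcal F$ be the sum, over all decorated labelled paths $\pi$, of $x^\pi$ times the product of the row weights. The empty path contributes $1$. We must show that $\mathcal F=\kappa(G_0)/\kappa(G)$.

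**Step 1: a transfer matrix.** Choose the levels and decorations first, and the labels afterwards. Call a row *tied* if it is a rise, or if it is a decorated valley at the same level as the previous row. Call all other rows *free*.

The conditions on the labels, including contractibility, say exactly that $w_i>w_{i-1}$ for each tied row $i$. Split the rows into blocks, starting a new block at each free row. Different blocks are labelled independently, and the labellings of a block of $j$ rows sum to $e_j$.

The rows that can follow a row of level $a$ are:

| kind | level | total weight |
|---|---|---|
| tied | $a+1$ | $u+zt^{a+1}$ |
| tied | $a$ | $vt^a$ |
| free | $a$ | $zt^a$ |
| free | $b<a$ | $(z+v)t^b$ |

So the transfer matrices for tied and free rows, acting on column vectors $f=(f_a)_{a\ge0}$, are
$$
(Af)_a=vt^af_a+(u+zt^{a+1})f_{a+1},\qquad
(Bf)_a=zt^af_a+(z+v)\sum_{b<a}t^bf_b .
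$$
The transfer matrix for one block is
$$
N=\sum_{j\ge1}e_j\,BA^{j-1}.
$$
The first row of a path is undecorated and has level $0$. This is also the only free row that can follow level $0$. Writing $\mathbf 1$ for the all-ones vector, we obtain
$$
\mathcal F=\sum_{r\ge0}(N^r\mathbf 1)_0=\bigl((1-N)^{-1}\mathbf 1\bigr)_0.\tag{6}
$$
The sum is well defined because $N$ raises the degree in $X$, and each row of $A$ and $B$ has finitely many nonzero entries.

**Step 2: two identities.** Let $\mathbf G(s)$ be the vector with entries
$$
G_a(s)=\frac{(-zt^{a+1}s;t)_\infty}{(us;t)_\infty\,(vt^as;t)_\infty},\qquad a\ge0 .
$$
Its entry at $a=0$ is the series $G_0$ of Theorem 2. From $(y;t)_\infty=(1-y)(ty;t)_\infty$ we get
$$
(1-vt^as)\,G_a(s)=(1+zt^{a+1}s)\,G_{a+1}(s),\qquad
G_a(ts)=(1-us)\,G_{a+1}(s).\tag{7}
$$
Subtracting the second relation from the first gives
$$
\mathbf G(s)-\mathbf G(ts)=sA\,\mathbf G(s).\tag{8}
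$$
Next, entry $a+1$ minus entry $a$ of the vector $(1+sB)\mathbf G$ is
$$
(1+zt^{a+1}s)G_{a+1}-(1-vt^as)G_a,
$$
which vanishes by (7). Entry $0$ is $(1+zs)G_0=G$. Thus
$$
(1+sB)\,\mathbf G(s)=G(s)\,\mathbf 1.\tag{9}
$$

**Step 3: apply $\kappa$.** Since $\mathbf G(0)=\mathbf 1$, comparing coefficients in (8) gives $\mathbf G(s)=\sum_{n\ge0}s^nA^n\mathbf 1/(t;t)_n$. Applying $\kappa$ entrywise,
$$
\kappa(\mathbf G)=J(A)\mathbf 1,\qquad
\kappa(s\mathbf G)=\sum_{n\ge1}(-1)^n(1-t^n)\,\hat h_n\,A^{n-1}\mathbf 1 .
$$
By (1),
$$
\sum_{n\ge1}(-1)^n(1-t^n)\,\hat h_n\,s^{n-1}=\frac{J(s)-J(ts)}s=-\sum_{j\ge1}e_js^{j-1}J(s).
$$
Substituting $A$ for $s$ shows that $\kappa(s\mathbf G)=-\sum_{j\ge1}e_jA^{j-1}\kappa(\mathbf G)$. So applying $\kappa$ to (9) gives
$$
(1-N)\,\kappa(\mathbf G)=\kappa(G)\,\mathbf 1 .
$$
The scalar series $\kappa(G)$ has constant term $1$, so it is invertible. By (6), $\mathcal F=\kappa(G_0)/\kappa(G)$.

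This proves Theorem 2, and with it Theorem 1. ∎

## 5. The touching and compositional refinements

Cut a path immediately before each undecorated row of level $0$. The number of pieces is the *touch number* $\operatorname{touch}(\pi)$. Let $\operatorname{comp}(\pi)$ be the composition that lists the number of undecorated rows in each piece.

Recall the Garsia–Haglund functions, in the form used in [DIIP, §2]:
$$
E_{m,r}=q^r\sum_{j=0}^r(-1)^jq^{\binom j2}\begin{bmatrix}r\\ j\end{bmatrix}_q e_m\!\left[X\frac{1-q^{-j}}{1-q}\right].
$$
Recall also the functions $C_\alpha=\mathbb C_{\alpha_1}\cdots\mathbb C_{\alpha_r}1$ of [HMZ], where
$$
\mathbb C_nf=(-1/q)^{n-1}\sum_{i\ge0}q^{-i}h_{n+i}\;h_i[X(1-q)]^\perp f .
$$

**Corollary 5.** *Theorem 1 remains true after either of the following changes.*

1. *Replace $e_m$ by $E_{m,r}$, where $1\le r\le m$, and sum only over paths with $\operatorname{touch}(\pi)=r$.*
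2. *Replace $e_m$ by $C_\alpha$, where $\alpha$ is a composition of $m$, and sum only over paths with $\operatorname{comp}(\pi)=\alpha$.*

The first statement is [DIIP, Theorem 6.21].

*Proof.* An undecorated row of level $0$ may follow any row, with no condition on its label. So a path is an arbitrary sequence of paths of touch number $1$, and weights multiply. Let $I=\sum_{n\ge1}I_nz^n$ enumerate the paths of touch number $1$. Then $\mathcal F=1/(1-I)$.

The map $\Phi=\theta_u\theta_v\overline\nabla$ is an algebra homomorphism, and $\Phi E(z)=\mathcal F$ by Theorem 2. Hence
$$
\Phi\bigl(1-1/E(z)\bigr)=I.\tag{10}
$$

At $q=1$, the substitution $X\mapsto X(1-q^{-j})/(1-q)$ sends each $p_i$ to $-jp_i$. It therefore sends $E(z)$ to $E(z)^{-j}$. By the binomial theorem, $\overline{E_{m,r}}$ is the coefficient of $z^m$ in $(1-1/E(z))^r$. By (10), its image under $\Phi$ is the coefficient of $z^m$ in $I^r$. This proves the first statement.

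At $q=1$ only the term $i=0$ of $\mathbb C_n$ survives, so $\overline{C_\alpha}=\prod_j(-1)^{\alpha_j-1}h_{\alpha_j}$. Since $1-1/E(z)=\sum_{n\ge1}(-1)^{n-1}h_nz^n$, equation (10) gives $\Phi\,\overline{C_\alpha}=\prod_jI_{\alpha_j}$. This proves the second statement. ∎

## Appendix. The formula for the Neguț operators

Here $q$ and $t$ are generic. Write $\operatorname{Exp}[Z]=\sum_nh_n[Z]$, and let $\langle\xi^0\rangle$ denote the constant term. For $n\in\mathbb Z$ and $f\in\Lambda$, put
$$
D_nf=\langle\xi^0\rangle\,(-\xi)^n\operatorname{Exp}[-X/\xi]\,f[X+M\xi].
$$
Let $\psi$ be the linear map $\xi_1^{n_1}\cdots\xi_r^{n_r}\mapsto D_{n_1}\cdots D_{n_r}$. For $\gamma\in\mathbb Z^r$, set
$$
R_\gamma=\frac{\xi^\gamma}{\prod_{i<r}(1-qt\,\xi_i/\xi_{i+1})},\qquad
\mathbf H(\phi)=\sum_{\sigma\in S_r}\sigma\Bigl(\phi\prod_{i<j}\frac{1-qt\,\xi_i/\xi_j}{(1-\xi_j/\xi_i)(1-q\xi_i/\xi_j)(1-t\xi_i/\xi_j)}\Bigr).
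$$
By definition ([BHMPS, §3.6], following [N1, Proposition 6.1]), the Neguț operator is $D_\gamma=\psi(\eta)$, where $\eta$ is a Laurent polynomial with $\mathbf H(\eta)=\mathbf H(R_\gamma)$.

We need the following operators of the Dyck path algebra, normalized as in [DIIP]. For $f\in\Lambda$ and $g=g[X;y]\in\Lambda[y^{\pm1}]$,
$$
d_+f=-y\,f[X+(q-1)y],\qquad d_+^*f=f[X+(q-1)ty],
$$
$$
d_-g=\langle\xi^0\rangle\operatorname{Exp}[-X/\xi]\,g[X-(q-1)\xi;\xi].
$$
Written out, their operator $\hat z_1=[d_+^*,d_-]/(t(1-q))$ is
$$
\hat z_1g=\langle\xi^0\rangle\,\frac{\operatorname{Exp}[-(X+(q-1)ty)/\xi]-\operatorname{Exp}[-X/\xi]}{t(1-q)}\;g[X+(q-1)(ty-\xi);\xi].
$$

**Theorem 6** ([DIIP, §4]). *For every $\gamma\in\mathbb Z^r$, as operators on $\Lambda$,*
$$
D_\gamma=d_-(-y)^{\gamma_1-1}\hat z_1(-y)^{\gamma_2}\cdots\hat z_1(-y)^{\gamma_r}\hat z_1d_+ .
$$

The proof combines a kernel computation, also made in [DIIP, §4.5], with the constant-term description of shuffle algebra operators (see [N2] and [BBD]).

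*Proof.* We have
$$
\frac{1-\operatorname{Exp}[(q-1)ty/\xi]}{t(1-q)}=\frac{y/\xi}{1-qty/\xi},
\qquad\text{so}\qquad
\hat z_1=\sum_{j\ge0}(qt)^j(-y)^{j+1}d_+^*d_-(-y)^{-j-1}.
$$
This sum is finite on each $g$. The definitions give $d_-(-y)^nd_+^*=D_n$, and $d_-(-y)^{-j-1}d_+=\delta_{j,0}$ for $j\ge0$. In particular, $\hat z_1d_+=-yd_+^*$. After substitution, the right side of the theorem becomes
$$
\sum_{j_1,\dots,j_{r-1}\ge0}(qt)^{j_1+\dots+j_{r-1}}\,D_{\gamma_1+j_1}D_{\gamma_2-j_1+j_2}\cdots D_{\gamma_r-j_{r-1}}.
$$
This is $\psi(R_\gamma)$, with $R_\gamma$ expanded as a geometric series.

It remains to show that $\psi(R_\gamma)=\psi(\eta)$. For $\phi\in\{R_\gamma,\eta\}$, composing the $D_n$ gives
$$
\psi(\phi)f=\langle\xi^0\rangle\,\phi(-\xi)\,S_f\prod_{i<j}\frac{(1-\xi_i/\xi_j)(1-qt\,\xi_i/\xi_j)}{(1-q\xi_i/\xi_j)(1-t\xi_i/\xi_j)},
$$
where $S_f=\operatorname{Exp}\bigl[-X\sum_i\xi_i^{-1}\bigr]\,f\bigl[X+M\sum_i\xi_i\bigr]$ and all denominators are expanded geometrically.

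Take $f$ to be a Schur function. Each Schur coefficient of $S_f$ is then a symmetric Laurent polynomial in the $\xi_i$ over $\mathbb Q[q,t]$. For $|q|,|t|<1$, the constant term is an integral over the torus $|\xi_i|=1$. Averaging over $S_r$ turns the integrand into
$$
\frac1{r!}\,\mathbf H(\phi)(-\xi)\;S_f\prod_{i\ne j}(1-\xi_i/\xi_j),
$$
which is the same for both choices of $\phi$. ∎
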